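# The Deformed Bosonic Algebra and the Zero-Point Energy in Noncommutative Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy of a particle with noncommuting positions and noncommuting momenta is studied without perturbation theory. We prove that it is never below its commutative value for all harmonic systems and for central potentials convex in $\log r$, in any dimension. In two and three dimensions the same holds for Coulomb, Yukawa and related potentials, also with relativistic kinetic energy. For a bound system equality occurs exactly when the system is harmonic and its deformed annihilation operators form a consistent bosonic algebra with a vacuum. For the Coulomb-type class, minimizing the energy yields the relation $\eta=K\theta$ together with a formula for $K$, whose determination was an open problem. For hydrogen $K\to\hbar^2/3a_B^4$ as $\theta\to0$.

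## 1 Introduction

Noncommutative quantum mechanics in the plane has two deformation parameters, $\theta$ for positions and $\eta$ for momenta. Zhang [1,2] required the deformed annihilation operators to commute and obtained $\eta=K\theta$. He constructed the Fock space of the resulting algebra. For the isotropic oscillator he found $K=\mu^2\omega^2$ and an unshifted zero-point energy. Determining $K$ for other systems from a first principle was left open in both papers.

The Fock space was also studied in Ref. [3], and the isotropic oscillator in higher dimensions in Ref. [4]. Bertolami et al. [5] objected that the commutation requirement is an unjustified assumption, and that beyond the oscillator $K$ rests on ambiguous dimensional arguments. The oscillator is exactly soluble for all $\theta,\eta$ [6]. Central fields were discussed in Ref. [7], and hydrogen has been treated perturbatively [8]. When only one kind of noncommutativity is present, some energy comparisons follow from the diamagnetic inequality [9]. We know of no such comparison for anharmonic systems when both are present. The difficulty is that the two effects compete, and for Zhang's oscillator they cancel exactly.

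This paper replaces the commutation requirement by two theorems about dynamics. The first says that the competition never lowers the energy, and that exact cancellation characterizes the consistent bosonic algebra. The second derives $\eta=K\theta$, with the value of $K$, from minimal energy. Neither assumes small parameters.

Section 2 fixes the framework. Section 3 treats harmonic systems and states the first theorem, which is proved in sections 4 and 5. Section 6 determines $K$, and section 7 evaluates it for hydrogen.

## 2 The Deformed Heisenberg–Weyl Algebra

We set $\hbar=1$ and consider, in $d\ge2$ dimensions,
$$[\hat x_i,\hat x_j]=i\Theta_{ij},\qquad[\hat p_i,\hat p_j]=i\Xi_{ij},\qquad[\hat x_i,\hat p_j]=i\delta_{ij},\tag{2.1}$$
where $\Theta,\Xi$ are arbitrary real antisymmetric matrices. In the plane $\Theta=\theta\epsilon$ and $\Xi=\eta\epsilon$. Our $\theta,\eta$ are the $\xi^2\theta,\xi^2\eta$ of Ref. [1], so $K$ is the same.

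Representations are understood in Weyl form. In an irreducible one, $\hat x$ and $\hat p$ are affine functions of canonical variables on some $L^2(\mathbb R^k)$. It is unique unless the full commutator matrix is singular. The Hamiltonian is
$$\hat H=T(\hat p)+V(\hat x),$$
with Weyl–Moyal ordering, $e^{ik\cdot x}\mapsto e^{ik\cdot\hat x}$. Let $E(\Theta,\Xi)$ be the infimum of $\langle\hat H\rangle$ over normalized Schwartz states in all irreducible representations, and put $E_0=E(0,0)$.

We need three standard facts about a plane with $\theta>0$. First, $b=(\hat x_1+i\hat x_2)/\sqrt{2\theta}$ is an annihilation operator. The eigenstates of $\hat n=b^\dagger b$ have Wigner functions $W_n$ given by
$$\sum_nq^nW_n(z)=\frac1{\pi\theta(1+q)}\exp\Big(-\frac{1-q}{1+q}\,\frac{z^2}\theta\Big).\tag{2.2}$$
Second, the Gaussian $G_a(x)=e^{-ax^2}$ becomes
$$G_a(\hat x)=\frac1{1+a\theta}\Big(\frac{1-a\theta}{1+a\theta}\Big)^{\hat n}.\tag{2.3}$$
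Third, for $\theta\eta\le1$ the algebra is realized by
$$\hat x=x-\tfrac\theta2\epsilon p,\qquad\hat p=(1-t)p+\lambda\epsilon x,\qquad\theta\lambda=2t,\quad\eta=2\lambda(1-t).\tag{2.4}$$
Thus $\theta\eta=4t(1-t)$. This realization also covers $\theta=0$, and it is irreducible for $t\ne\frac12$.

## 3 The Consistent Deformed Bosonic Algebra

Consider first $\hat H=\frac12\hat p\cdot M^{-1}\hat p+\frac12\hat x\cdot U\hat x$, with positive definite matrices $M,U$. Let $C$ be the positive definite solution of $CM^{-1}C=U$, and put
$$\hat a=\frac{C^{1/2}\hat x+iC^{-1/2}\hat p}{\sqrt2},\qquad\Omega=C^{1/2}M^{-1}C^{1/2}.$$
With $S=C^{1/2}\Theta C^{1/2}$ and $S'=C^{-1/2}\Xi C^{-1/2}$, Eq. (2.1) gives
$$\hat H=\hat a^\dagger\cdot\Omega\hat a+\tfrac12\operatorname{tr}\Omega,\qquad[\hat a_i,\hat a_j]=\tfrac i2(S-S')_{ij},\qquad[\hat a_i,\hat a_j^\dagger]=\delta_{ij}+\tfrac i2(S+S')_{ij}.$$
Hence $E\ge\frac12\operatorname{tr}\Omega=E_0$.

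If $E=E_0$, there are unit vectors with $\hat a_i\psi_k\to0$, and then $\hat a_i^\dagger\psi_k$ stays bounded. The expectations of the two commutators give $S=S'$ and $1+iS\ge0$, that is,
$$\Xi=C\Theta C,\qquad\|C^{1/2}\Theta C^{1/2}\|\le1.\tag{3.1}$$
Conversely, assume (3.1) and write $1+iS=LL^\dagger$, with $L$ of full column rank. Then $\hat a=L\tilde a$ realizes (2.1) on the Fock space of ordinary bosons $\tilde a$. The vacuum has energy $E_0$, and the normal frequencies are the eigenvalues of $L^\dagger\Omega L$. For $d=2$ and $C=\mu\omega$ this is the construction of Ref. [1].

The same conclusion holds far beyond oscillators. We consider three classes of systems.

**(a)** The harmonic systems above, in any dimension.

**(b)** In any dimension, $T=p^2/2\mu$ and $V=V(r)$ with $(rV')'\ge0$. Here $V$ is nonconstant, continuous on $[0,\infty)$, $C^2$ on $(0,\infty)$ and polynomially bounded. This includes all powers $r^q$ with $q>0$ and their positive combinations, in particular anharmonic oscillators.

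**(c)** For $d=2,3$, $T$ and $V$ are nonconstant functions of $p^2$ and $x^2$ whose derivatives in these variables are completely monotone. Here $T(0)$ is finite and $V$ is locally integrable. This includes $T=p^2/2\mu$ and $T=\sqrt{p^2+\mu^2}$. The potential may be any positive combination of $-1/r$, $-e^{-\kappa r}/r$, $-e^{-\kappa r}$, $-e^{-\kappa r^2}$, $\log r$ and $r^q$ with $0<q\le2$.

**Theorem 1.** *In each class, for all $\Theta$ and $\Xi$,*
$$E(\Theta,\Xi)\ge E_0.$$
*Let $(\Theta,\Xi)\ne(0,0)$, and in class (c) let $E_0$ be an isolated nondegenerate eigenvalue. Then equality holds if and only if the Hamiltonian is harmonic, up to a constant, and (3.1) holds.*

Class (a) has just been proved. For the other two it remains to prove the inequality and to show that equality forces a harmonic Hamiltonian.

## 4 Confining Potentials

We treat class (b). The commutative ground state $\varphi$ is unique, positive and radial.

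If $\Theta=0$, then $\hat p=p+A(x)$, and the inequality is the diamagnetic one. For a ground state $\psi$ we have, where $\psi\ne0$,
$$|(p+A)\psi|^2=|\nabla|\psi||^2+|\psi|^2|\nabla\arg\psi+A|^2.$$
Equality therefore forces $|\psi|=\varphi$ and makes $A$ a gradient, so $\Xi=0$.

Now let $\Theta\neq0$. After an orthogonal transformation, $\Theta=\theta_1\epsilon\oplus\dots\oplus\theta_m\epsilon\oplus0$ with $\theta_j>0$. Write $x=(z_1,\dots,z_m,y)$, where $z_j\in\mathbb R^2$ and $y$ collects the commuting coordinates, if any. A state defines a joint probability distribution $\rho_n(y)$ of $\hat n_1,\dots,\hat n_m$ and $y$. We bound the energy by a functional of $\rho$ and show that its minimum decreases when $\Theta$ is scaled to zero. When working in one plane we write $n,\theta$ for $n_j,\theta_j$, and call the sequence $\rho_n$, with all other variables fixed, a *row*.

**The potential energy.** Since $V$ is invariant under rotations of each plane,
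$$\langle V(\hat x)\rangle=\sum_n\int V_n\rho_n\,dy,\qquad V_n(y)=\int V(z,y)\prod_jW_{n_j}(z_j)\,dz.$$
Put $D_n=V_{n+1}-V_n$ in one plane. Differentiating (2.2) gives
$$(n+1)(W_{n+1}-W_n)=\frac\theta2\,\Delta\sum_{k\le n}W_k,\qquad\theta\,\partial_\theta V_n=\tfrac12\big[(n+1)D_n+nD_{n-1}\big].\tag{4.1}$$
The sum $\sum_{k\le n}W_k$ is known to be nonnegative [10]. Indeed, by (2.2) and Mehler's formula, its value at $z=(z',z'')$ is $\sum_{k\le n}h_k(z')^2h_{n-k}(z'')^2$, where $h_k$ are the normalized Hermite functions of width $\sqrt\theta$.

Normalize $V(0)=0$. The monotone function $rV'$ tends to zero at the origin, because $V$ is finite there. Hence
$$V(r)=\int_0^r\log(r/s)\,g(s)\,ds,\qquad g=(rV')'\ge0.$$
So $V$ is nonnegative and subharmonic on every plane. By (4.1), $D_n\ge0$, and consequently $V_n\ge V_0\ge0$.

Approximate $g$ from below by an increasing sequence of nonzero, nonnegative functions in $C_c^\infty(0,\infty)$. This gives smooth potentials $V^R\uparrow V$, equal to $c\log r+c'$ at large $r$, with $c>0$. The preceding argument applies to $V-V^R$, so $V_n\ge V_n^R$.

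Convolving each $W_{n_j}$ with $W_0$ gives the Husimi density
$$\pi_n(z)=\prod_j\frac{e^{-s_j}s_j^{n_j}}{2\pi\theta_j\,n_j!},\qquad s_j=\frac{z_j^2}{2\theta_j}.$$
This convolution is the operator $\exp(\sum_j\theta_j\Delta_j/4)$. The functions $\Delta_jV^R$ have integrable Fourier transforms: they are smooth, homogeneous of degree $-2$ at large $r$, and compactly supported if $d=2$. The Fourier transform of $W_n$ is bounded by one. It follows that
$$\int V^R(z,y)\,\pi_n(z)\,dz\le V_n(y)+c_R\max_j\theta_j.\tag{4.2}$$
In particular $V_n(y)\to\infty$ as $|n|+|y|\to\infty$.

**The kinetic energy.** For Hermitian $Z_i$, positivity of $\|(\hat p_i-iZ_i)\psi\|^2$ gives
$$\langle\hat p_i^2\rangle\ge\langle i[\hat p_i,Z_i]-Z_i^2\rangle.$$
In one plane take $Z_1+iZ_2=\sqrt{2/\theta}\,w(\hat n,y)\,b$, with $w$ real, smooth and compactly supported. The operators $\hat p_1-\hat x_2/\theta$ and $\hat p_2+\hat x_1/\theta$ commute with all positions. Therefore
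$$\langle\hat p_1^2+\hat p_2^2\rangle\ge\frac1\theta\sum\int(n+1)\big[2w_n(\rho_n-\rho_{n+1})-w_n^2(\rho_n+\rho_{n+1})\big]dy.$$
In a $y$ direction take $Z=w(\hat n,y)$. Optimizing over $w$ yields, for every $\Xi$,
$$\langle\hat p^2\rangle\ge F(\rho)=\sum_n\int\Big[\sum_j\frac{n_j+1}{\theta_j}\Phi(\rho_n,\rho_{n+e_j})+|\nabla_y\sqrt{\rho_n}|^2\Big]dy,\tag{4.3}$$
where $\Phi(a,b)=(a-b)^2/(a+b)$ and $\Phi(0,0)=0$. This is a form of the quantum Fisher information bound [11].

Let $e(\tau)$ be the infimum of $F(\rho)/2\mu+\sum\int V_n\rho_n$ over probability distributions, with every $\theta_j$ replaced by $\theta_j\exp(-\tau)$. Then $E(\Theta,\Xi)\ge e(0)$. The growth of $V_n$, Rellich's theorem and Fatou's lemma show that the infimum is attained and that $e$ is lower semicontinuous.

**Sorting.** A minimizer can be chosen nonincreasing in every $n_j$. To see this, sort all rows of one plane in decreasing order, as in the Fock rearrangement of Ref. [12]. The potential term does not increase, because $D_n\ge0$. Neither does the gradient term, because sorting contracts $\ell^2$ distances. For the other terms use
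$$\Phi(a,b)=\iint_{0<k<l}\frac{8kl}{(k+l)^3}\,\mathbf 1\{\min(a,b)\le k,\ \max(a,b)\ge l\}\,dk\,dl,$$
and fix $k<l$.

- Along a sorted row, the sum of these indicators with weights $n+1$ vanishes if some entry lies in $(k,l)$. Otherwise it equals the number $N$ of entries that are at least $l$. In that case the last such entry of the unsorted row already contributes at least $N$.
- For neighbouring rows $a,b$, the number of indices with $a_n\ge l$ and $b_n\le k$ is at least $(\#\{a_n\ge l\}-\#\{b_n>k\})_+$. Sorted rows attain this bound.

Sorting in one plane preserves monotonicity in the others, so the planes can be treated in turn.

**Monotonicity of $e$.** Let $\rho$ be a sorted minimizer at $\tau$. In one plane put
$$\sigma_n=\rho_n+\rho_{n+1},\qquad w_n=\frac{\rho_n-\rho_{n+1}}{\sigma_n}\in[0,1],$$
with $w_n=1$ if $\sigma_n=0$. Fix $N$, and let $J_n=\frac12(n+1)\sigma_n$ for $0\le n<N$ and $J_n=0$ otherwise. Increase $\tau$ by $\varepsilon$, and add $\varepsilon(J_{n-1}-J_n)$ to $\rho_n$, once for each plane. Since $J_n\le N\rho_n$, the result is a probability distribution for small $\varepsilon$. We estimate three contributions to the change of energy.

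*(1) The potential.* Let $I(\varepsilon)=\sum\int D_nJ_n\ge0$, summed over the planes, with $D_n$ taken at $\tau+\varepsilon$. By (4.1), $\int_0^\varepsilon I$ is bounded by the original potential term, and that term changes by at most
$$\varepsilon I(\varepsilon)-\int_0^\varepsilon I=\varepsilon^2\bar I'(\varepsilon),\qquad\bar I(\varepsilon)=\frac1\varepsilon\int_0^\varepsilon I,$$
for almost every $\varepsilon$. A bound $\varepsilon\bar I'\ge c>0$ near zero would force $\bar I\to-\infty$, whereas $\bar I\ge0$. So the change is at most $o(\varepsilon)$ along a sequence $\varepsilon\to0$.

*(2) The term of $F$ belonging to the same plane.* Put $f_n^\pm=2w_n\pm w_n^2$ and $\chi_n=(n+1)f_n^--nf_{n-1}^+$. The derivative of this term for one row, multiplied by $\theta$, is
$$\sum_n(n+1)\sigma_nw_n^2+\sum_{n<N}J_n(\chi_{n+1}-\chi_n).$$
The first sum comes from the factor $1/\theta$. We have the identities
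$$2w_n^2+\chi_{n+1}-\chi_n=(n+2)(f_{n+1}^--f_n^-)-n(f_n^+-f_{n-1}^+),$$
$$\sigma_{n-1}(1-w_{n-1})=2\rho_n=\sigma_n(1+w_n).$$
With them the derivative becomes
$$-\frac12\sum_{n=1}^{N-1}n(n+1)(\rho_{n-1}-\rho_{n+1})(w_n-w_{n-1})^2+\sum_{n\ge N}(n+1)\sigma_nw_n^2+\beta_N,\tag{4.4}$$
where $\beta_N=\frac12N(N+1)\sigma_{N-1}(f_N^--f_{N-1}^-)$.

Now sum over rows and planes. The middle term tends to zero as $N\to\infty$, because $F(\rho)<\infty$. Since $0\le f_n^-\le1$ and $\sigma_n$ decreases, summation by parts gives $\sum_{N\le N'}\beta_N/N\le\sum_n\sigma_n$ for every $N'$. Hence the total of the $\beta_N$ has lower limit at most zero.

*(3) The other terms of $F$.* Each is a positive multiple of $\sum_n\tilde\delta_n^2/\tilde\sigma_n$. Here $(\tilde\sigma,\tilde\delta)$ is either the sum and difference of two neighbouring rows, or $(\rho,\partial_{y_i}\rho)$. Put $\tilde w_n=\tilde\delta_n/\tilde\sigma_n$, continued as a constant once $\tilde\sigma_n$ vanishes. Both $\tilde\sigma$ and $\tilde\delta$ vary by the same linear rule as $\rho$. The derivative is therefore
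$$\sum_n\big(2\tilde w_n\dot{\tilde\delta}_n-\tilde w_n^2\dot{\tilde\sigma}_n\big)=-\frac12\sum_{n<N}(n+1)(\tilde\sigma_n-\tilde\sigma_{n+1})(\tilde w_{n+1}-\tilde w_n)^2.\tag{4.5}$$

Termwise differentiation is justified by monotone convergence. Indeed, at fixed $\theta_j$ every term is convex in $\rho$, and $F$ remains finite under a small variation in one plane. Finiteness holds because the varied $\tilde\sigma_n$, for $n\le N$, is at least $\frac12\tilde\sigma_n+\frac12\varepsilon n\tilde\sigma_{n-1}$, while $\tilde\sigma_{n+1}\le\tilde\sigma_n$. Convexity also bounds the derivative of the combined variation by the sum over the planes.

Letting $N\to\infty$ along a suitable sequence, we obtain
$$\liminf_{\varepsilon\downarrow0}\frac{e(\tau+\varepsilon)-e(\tau)}\varepsilon\le-\mathcal D(\rho)\le0,\tag{4.6}$$
where $\mathcal D$ is the total of the squared-difference terms in (4.4) and (4.5), with their positive weights. A lower semicontinuous function with this property is nonincreasing.

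**The commutative limit.** For a sorted minimizer at $\tau$, put $Q_\tau(z,y)=\sum_n\rho_n(y)\pi_n(z)$. In each plane the Cauchy–Schwarz inequality and $\sigma_n\le2\rho_n$ give
$$(\partial_sQ_\tau)^2=\Big(\sum(\rho_n-\rho_{n+1})\pi_n\Big)^2\le2Q_\tau\sum\Phi(\rho_n,\rho_{n+1})\pi_n.$$
Also $|\nabla_z\sqrt Q|^2=s(\partial_sQ)^2/2\theta Q$ and $\int s\,\pi_n\,dz=n+1$. Applying Cauchy–Schwarz to the $y$ derivatives as well, we get $\|\nabla\sqrt{Q_\tau}\|^2\le F(\rho)$. With (4.2),
$$\frac1{2\mu}\|\nabla\sqrt{Q_\tau}\|^2+\int V^RQ_\tau\le e(\tau)+c_R'\exp(-\tau).$$
Along a sequence $\tau\to\infty$, the functions $\sqrt{Q_\tau}$ therefore converge in $L^2$ and almost everywhere. Letting $R\to\infty$ afterwards, the limit has commutative energy at most $e(\infty)$. Thus
$$E(\Theta,\Xi)\ge e(0)\ge e(\infty)\ge E_0.$$

**Equality.** Suppose $e(0)=E_0$. Then the limit is $\varphi$, the function $e$ is constant, and $\mathcal D=0$ for every $\tau$.

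By (4.4), $w_n=w_{n-1}$ whenever $\rho_{n-1}>\rho_{n+1}$. If $\rho_{n-1}=\rho_{n+1}$, this holds automatically. So every row is geometric. The term $n=0$ of (4.5) shows that neighbouring nonzero rows have the same ratio. As $\rho$ is sorted, the ratio in the first plane depends only on $y$.

Hence $Q_\tau$ is a centred Gaussian in $z_1$ when the other variables are fixed. In the limit, $\log\varphi$ is affine in $z_1^2$. Being radial, $\varphi$ is a Gaussian, and $V=E_0+\Delta\varphi/2\mu\varphi$ is harmonic. This proves Theorem 1 in class (b). ∎

For an anharmonic potential and $\Theta\ne0$, the proof gives a positive lower bound $e(0)-E_0$ on the shift that is independent of $\Xi$.

## 5 Potentials of Coulomb Type

We treat class (c) for $d=3$. For $d=2$, delete the third coordinate. By Bernstein's theorem,
$$V=\text{const}+cx^2+\int_0^\infty\big(\mathbf 1_{a\le1}-G_a(x)\big)\,\nu(da),\qquad c\ge0,\ \nu\ge0,\tag{5.1}$$
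and similarly for $T$.

Choose the third axis along the axial vector of $\Theta$, or along that of $\Xi$ if $\Theta=0$. Put $\theta=\Theta_{12}\ge0$, $\eta=\Xi_{12}$ and $B_i=\Xi_{i3}$, so that $(\theta,\eta)\ne(0,0)$. Then $\hat p_\perp=\hat p_\perp'+Bx_3$, where $\hat x_\perp,\hat p'_\perp$ form a planar algebra commuting with $x_3,p_3$. Primes will refer to $B=0$. We have $G_a(\hat x)=e^{-ax_3^2}G_a(\hat x_\perp)$, and the kernel of $G_a(\hat p)$ in the third coordinate is
$$(4\pi a)^{-1/2}e^{-(y_1-y_2)^2/4a}\;G_a\big(\hat p'_\perp+\tfrac12B(y_1+y_2)\big).\tag{5.2}$$

**The case $\theta\eta\ge1$.** Regard a state $\Psi$ as a function of $x_3$ with values in the planar Hilbert space. Define the commutative state
$$\phi=(\pi\theta)^{-1/2}e^{-x_\perp^2/2\theta}\,\|\Psi(x_3)\|.\tag{5.3}$$
By (2.3), the planar factors above have norms $(1+a\theta)^{-1}$ and $(1+a\eta)^{-1}\le(1+a/\theta)^{-1}$. Hence
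$$\langle G_a(\hat x)\rangle_\Psi\le\langle G_a(x)\rangle_\phi,\qquad\langle G_a(\hat p)\rangle_\Psi\le\langle G_a(p)\rangle_\phi.$$
The quadratic terms are compared by letting $a\to0$. So $\langle\hat H\rangle_\Psi$ is at least the commutative energy of $\phi$. Mollifying $\phi$ in $x_3$ shows that this is at least $E_0$.

**The case $\theta\eta<1$.** Use (2.4) with $t<\frac12$. Let $\mathcal G$ be the cone of finite positive combinations of
$$\phi_{\alpha\gamma}=\exp(-\tfrac12\alpha x_\perp^2-\tfrac12\gamma x_3^2),\qquad\alpha,\gamma>0.$$
Gaussian integration gives
$$G_a(\hat x_\perp)\phi_{\alpha\gamma}=\frac{\phi_{\bar\alpha\gamma}}{1+a\alpha\theta^2/2},\qquad\bar\alpha=\frac{\alpha+2a}{1+a\alpha\theta^2/2}.$$
The Fourier transform gives a similar formula for $G_a(\hat p'_\perp)$. So $G_a(\hat x)$ and $G_a(\hat p')$ preserve $\mathcal G$.

For a pair $\phi_{\alpha\gamma},\phi_{\alpha'\gamma'}$, put
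$$u=\frac1{\alpha+\alpha'},\qquad v=\frac{\alpha\alpha'}{\alpha+\alpha'},\qquad\hat u=u+\frac{\theta^2}4v,\qquad\hat v=(1-t)^2v+\lambda^2u,$$
and define $u_3,v_3$ from $\gamma,\gamma'$ in the same way as $u,v$. The matrix elements of $e^{ik\cdot\hat x}$ and $e^{ik\cdot\hat p'}$, divided by the overlap, are
$$\exp[-\tfrac12(\hat uk_\perp^2+u_3k_3^2)],\qquad\exp[-\tfrac12(\hat vk_\perp^2+v_3k_3^2)].$$
For a normalized $\phi=\sum c_i\phi_i\in\mathcal G$, the numbers $c_ic_j\langle\phi_i,\phi_j\rangle$ form a probability distribution on pairs. Writing $\mathbb E$ for its mean, we get
$$\langle\hat H'\rangle_\phi=\mathbb E\,\mathcal E(\hat u,\hat v).\tag{5.4}$$
Here $\mathcal E(u,v)$ is the Gaussian average of $V$ with variances $(u,u,u_3)$ plus that of $T$ with variances $(v,v,v_3)$. The average of $G_a(x)$ is $(1+2au)^{-1}(1+2au_3)^{-1/2}$. By (5.1), $\mathcal E$ is concave and strictly increasing in $u$ and $v$. It is strictly concave in at least one of them unless the Hamiltonian is harmonic.

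**Lemma.** *$E(\Theta,\Xi)$ is at least the infimum of $\langle\hat H'\rangle_\phi$ over normalized $\phi\in\mathcal G$.*

*Proof.* In (5.1) drop the part $a>1/\delta$, and replace the part $a<\delta$ by $(\delta+\int_{a<\delta}a\,d\nu)x^2$. Do the same for $T$. This raises $V$ and $T$ pointwise, so it raises (5.4). The energy of any fixed Schwartz state converges to its original value as $\delta\to0$. We may therefore assume that
$$\hat H=c_1\hat x^2+c_2\hat p^2-A,$$
where $c_1,c_2>0$ and $A$ is a positive mixture, of finite mass, of operators $G_a(\hat x)$ and $G_a(\hat p)$.

The family $G_{c_1s}(\hat x)G_{c_2s}(\hat p)e^{sA}$ has norm at most $e^{s\|A\|}$. Its derivative at $s=0$ is $-\hat H$ on Schwartz space, which is a core. By Chernoff's product formula [13], $e^{-s\hat H}$ is a strong limit of positive mixtures of products of Gaussian operators. The same mixtures with $B=0$ give $e^{-s\hat H'}$.

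Take $\Psi=f(x_3)\psi(x_\perp)$, where $|f|\le e^{-x_3^2/2}$ and $\psi$ is a phase space translate of $e^{-x_\perp^2/2}$. By (5.2), the expectation of a product in $\Psi$ is an integral of planar expectations against $\bar f$, $f$ and positive kernels. In each planar expectation, $B$ and the translation only shift the arguments by real constants. In Fourier variables it is a constant times
$$\int e^{-k\cdot\Gamma k/2+ij\cdot k}\,dk=e^{-j\cdot\Gamma^{-1}j/2}\int e^{-k\cdot\Gamma k/2}\,dk.$$
Here $j$ is the real vector of shifts, and $\Gamma$ is complex symmetric with $\operatorname{Re}\Gamma>0$. Since $\operatorname{Re}\Gamma^{-1}>0$, the modulus is largest at $j=0$. At $j=0$ the expectation is positive, because the factors preserve $\mathcal G$. Hence
$$\langle\Psi,e^{-s\hat H}\Psi\rangle\le\langle\phi_{11},e^{-s\hat H'}\phi_{11}\rangle.$$

The vectors $\Psi$ span a dense subspace. By the spectral theorem, $E(\Theta,\Xi)$ is at least the limit, as $s\to\infty$, of the energy of the normalized vector $e^{-s\hat H'}\phi_{11}$. This vector lies in the $L^2$ closure of $\mathcal G$ and in the form domain of $\hat H'$, which is that of $x^2+p^2$. The operators $e^{-\varepsilon(x^2+p^2)}$ preserve $\mathcal G$, map $L^2$ boundedly into that domain, and tend strongly to the identity on it. So the vector is a limit of elements of $\mathcal G$ in the form norm. ∎

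If $\theta\eta\le0$, then $t\le0$, so $\hat u\ge u$ and $\hat v\ge v$. Thus (5.4) is at least the commutative energy $\mathbb E\,\mathcal E(u,v)$ of $\phi$, which is at least $E_0$.

If $0<\theta\eta<1$, then $0<t<\frac12$ and
$$(\hat u,\hat v)=(1-t)\Big(\frac u{1-t},\,(1-t)v\Big)+t\Big(\frac{\theta^2v}{4t},\,\frac{4tu}{\theta^2}\Big).\tag{5.5}$$
The first pair of variances belongs to a planar dilation $\phi^{(1)}$ of $\phi$. The second belongs to a dilated planar Fourier transform $\phi^{(2)}$. Both maps are unitary, so they preserve the distribution on pairs. With $H_0$ the commutative Hamiltonian, concavity gives
$$\langle\hat H'\rangle_\phi\ge(1-t)\langle H_0\rangle_{\phi^{(1)}}+t\langle H_0\rangle_{\phi^{(2)}}\ge E_0.\tag{5.6}$$
This proves the inequality in all cases.

**Equality.** Suppose that $E=E_0$ and that the Hamiltonian is not harmonic. The constructions above produce nonnegative minimizing sequences for $H_0$. Since $E_0$ is isolated and nondegenerate, they converge in $L^2$ to a radial ground state $\varphi\ge0$. We first show that the $x_\perp$ marginal of $\varphi^2$ is Gaussian. For $\theta\eta\ge1$ this follows from (5.3).

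For $\theta\eta<1$, the position and momentum densities of the sequence are Gaussian mixtures converging in $L^1$. So $u,v,u_3,v_3$ stay in compact subsets of $(0,\infty)$, apart from an arbitrarily small probability. If $\theta\eta\le0$, this is already a contradiction, because $\mathcal E(\hat u,\hat v)-\mathcal E(u,v)$ is continuous and strictly positive.

If $\theta\eta>0$, put $\alpha_0^2=4t/[(1-t)\theta^2]$. Strict concavity in (5.6) forces
$$v-\alpha_0^2u=\frac{\alpha\alpha'-\alpha_0^2}{\alpha+\alpha'}\longrightarrow0$$
in probability. This quantity is bounded away from zero when both $\alpha,\alpha'\ge\alpha_0+\delta$. The probability of that event is the squared norm of the part of $\phi$ with $\alpha\ge\alpha_0+\delta$, so this part tends to zero. The same holds for $\alpha\le\alpha_0-\delta$. Hence $\alpha,\alpha'\to\alpha_0$ in probability, and the marginal is Gaussian.

A radial density is determined by a marginal, so $\varphi$ is Gaussian. Rescale it to $e^{-x^2/2}$, and let $\varphi_4$ be the oscillator state with four quanta in the first direction. The matrix elements of $e^{ik\cdot x}$ and $e^{ik\cdot p}$ between $\varphi_4$ and $\varphi$ are both positive multiples of $k_1^4e^{-k^2/4}$. Those of $1$, $x^2$ and $p^2$ vanish. By (5.1), the equation $\langle\varphi_4,H_0\varphi\rangle=0$ forces the measures $\nu$ of both $V$ and $T$ to vanish. This contradiction completes the proof of Theorem 1. ∎

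## 6 The Proportional Coefficient

Ref. [2] regards $\theta$ as fundamental and $\eta$ as dependent on the system. We accordingly fix $\Theta$ and select $\Xi$ by minimal energy. For an isotropic oscillator with $\mu\omega\theta\le1$, Theorem 1 shows that this selects exactly $\eta=\mu^2\omega^2\theta$. The principle also applies to other potentials.

**Theorem 2.** *Let $T=p^2/2\mu$, let $V$ be as in class (c), and fix $\Theta\ne0$. Then $E(\Theta,\Xi)$ attains its minimum over all $\Xi$ at a point $\Xi=K\Theta$ with $0\le K\le\theta^{-2}$. At every minimizer proportional to $\Theta$, the energy is approached by axially symmetric states of the realization (2.4). Along every such sequence,*
$$K=\lim\frac{\langle\hat p_\perp^2\rangle}{\langle\hat x_\perp^2\rangle}.\tag{6.1}$$
*In particular, $K$ equals this ratio in any axially symmetric ground state with finite second moments.*

*Proof.* Take $B=0$ and use (2.4) with any real $t$. The operators $\hat x$ do not depend on $t$. For an axially symmetric state $\psi$ put
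$$X=\langle\hat x_\perp^2\rangle=\langle x_\perp^2\rangle+\tfrac14\theta^2\langle p_\perp^2\rangle\ge\theta,\qquad t_\psi=\frac{\theta^2\langle p_\perp^2\rangle}{4X}\in(0,1).$$
Then
$$\langle\hat p_\perp^2\rangle=(1-t)^2\langle p_\perp^2\rangle+\frac{4t^2}{\theta^2}\langle x_\perp^2\rangle=\frac{4X}{\theta^2}\big[t_\psi(1-t_\psi)+(t-t_\psi)^2\big].\tag{6.2}$$

Let $E_{\rm ax}(t)$ be the infimum of the energy over such states. For $t<\frac12$ the Lemma gives $E(\Theta,\Xi)\ge E_{\rm ax}(t)$, with equality if $B=0$. At $t=\frac12$, the normalized state proportional to $e^{-x_\perp^2/\theta}\|\Psi(x_3)\|$ has the same energy as the commutative state (5.3). For $\theta\eta\ge1$ the estimates following (5.3) therefore give
$$E(\Theta,\Xi)\ge E_{\rm ax}(\tfrac12)+\frac{\eta-1/\theta}{2\mu},$$
with equality if $\theta\eta=1$ and $B=0$. By (6.2), $E_{\rm ax}(t)\ge E_{\rm ax}(0)+2t^2/\mu\theta$ for $t<0$. So it suffices to minimize $E_{\rm ax}$ on $[0,\frac12]$.

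Local integrability of $V$ means $\int_1^\infty a^{-d/2}d\nu<\infty$. With (2.3) and the one-dimensional Sobolev inequality, this gives $p_3^2/2\mu+V(\hat x)\ge-c_0$ for some $c_0$. If $t_k\to t$ and $\delta>0$, the first form of (6.2) then gives
$$E_{\rm ax}(t_k)\ge(1-\delta)E_{\rm ax}(t)-\delta c_0$$
for large $k$. Thus $E_{\rm ax}$ is finite and lower semicontinuous, and it attains its minimum.

Let $t$ be a minimizer, and take an axially symmetric minimizing sequence. Replacing $t$ by $t_\psi$ cannot bring the energy below the minimum. So (6.2) forces $X(t-t_\psi)^2\to0$, and hence $t_\psi\to t$. Dividing (6.2) by $X$ gives the limit $4t(1-t)/\theta^2=\eta/\theta$. ∎

Eq. (6.1) has a direct meaning for the bosonic algebra. Consider the operators $\hat a=(c\hat x_\perp+i\hat p_\perp)/\sqrt{2c}$ in a ground state as in Theorem 2. The number of quanta $\langle\hat a^\dagger\cdot\hat a\rangle$ is smallest when $c^2=\langle\hat p_\perp^2\rangle/\langle\hat x_\perp^2\rangle$. On the other hand, $[\hat a_1,\hat a_2]=0$ exactly when $\eta=c^2\theta$. Thus *at minimal energy the annihilation operators best adapted to the ground state commute*. The commutativity postulated in Ref. [1] follows from the variational principle.

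## 7 Example

Consider hydrogen in atomic units, with $V=-1/r=-\int_0^\infty G_a\,da/\sqrt{\pi a}$. Theorem 1 gives
$$E(\Theta,\Xi)>-\tfrac12\qquad\text{for all }(\Theta,\Xi)\ne(0,0).$$
The first-order corrections of Ref. [8] are proportional to the orbital angular momentum and do not decide this sign. We now compute $K$ as $\theta\to0$.

In momentum space the kernel of $G_a(\hat x)$ is the positive kernel of $G_a(x)$ times a phase tending to one. Put $\Lambda=(1+p^2)^{-1/2}$. By dominated convergence, $\Lambda[G_a(\hat x)-G_a(x)]\Lambda\to0$ in Hilbert–Schmidt norm. By Hardy's inequality, each of its two terms has operator norm at most $\min(1,4/a)$. Integrating over $a$ gives $\|\Lambda[V(\hat x)-V(x)]\Lambda\|\to0$. In particular the minimal energy tends to $-\frac12$.

Let $t\in[0,\frac12]$ be optimal. On axially symmetric states $\hat H$ coincides with
$$\tilde H=\tfrac12\big[(1-t)^2p_\perp^2+p_3^2\big]+\frac{2t^2}{\theta^2}x_\perp^2+V(\hat x).$$
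Both $\langle p^2\rangle$ and $t^2\langle x_\perp^2\rangle/\theta^2$ are bounded on nearly minimizing states, so the uncertainty relation gives $t=O(\theta)$. Hence
$$\tilde H\ge\big(\tfrac12-o(1)\big)p^2-\frac1r-o(1)+\frac{2t^2}{\theta^2}x_\perp^2.$$
By the min–max principle, for small $\theta$ the operator $\tilde H$ has a nondegenerate, axially symmetric ground state $\psi$, with a gap of at least $\frac15$. The same bound shows that $\psi\to\psi_{1s}$ in $H^1$ and $t^2\langle x_\perp^2\rangle/\theta^2\to0$. Therefore $\langle\hat p_\perp^2\rangle\to\frac23$.

To control the denominator of (6.1), note that $Y=x_1+\frac\theta2p_2$ commutes with $\hat x$. For smooth $f$ with $f$ and $f'$ bounded, the gap and the double commutator identity give
$$\tfrac15\operatorname{Var}f(Y)\le\tfrac12\big[(1-t)^2+t^2\big]\langle f'(Y)^2\rangle.$$
By symmetry $\langle Y\rangle=0$. Applying the inequality to truncations of $Y$ and then of $Y^2$ bounds $\langle Y^4\rangle$ uniformly in $\theta$. The distribution of $Y$ tends to that of $x_1$ in $\psi_{1s}$. So
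$$\langle\hat x_\perp^2\rangle=2\langle Y^2\rangle\to2\langle x_1^2\rangle_{1s}=2.$$
Restoring units, with $a_B$ the Bohr radius, every minimizing $K$ satisfies
$$\lim_{\theta\to0}K=\frac{\hbar^2}{3a_B^4}.$$

Finally, Theorem 1 fails without some condition on the potential. Take $d=2$, $\eta=0$ and the repulsive potential $V=G_a$ with $a\theta>1$. Then $E_0=0$, but the level $n=1$ of (2.3) is negative. Hence $E<0$ for a sufficiently large mass.

## 8 Summary and Discussions

(i) The absence of a zero-point shift, found in Ref. [1] for the planar isotropic oscillator, is the equality case of a general inequality. Within classes (a)–(c), noncommutativity of any strength and orientation raises the ground state energy of a bound system. The only exceptions are harmonic systems satisfying (3.1).

(ii) For nonrelativistic systems of class (c), minimal energy yields the proportionality of the two parameters, the commutativity of the adapted annihilation operators, and the coefficient (6.1). This removes the ambiguity of dimensional arguments pointed out in Ref. [5]. The coefficient depends on the system, as anticipated in Refs. [2,5]. Whether an underlying theory allows $\eta$ to adjust in this way is a separate physical question, on which Theorem 1 does not depend.

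(iii) All results concern Weyl–Moyal ordering. We have not treated noncentral anharmonic potentials, class (c) for $d\ge4$, or uniqueness of the minimizing $\Xi$ at finite $\theta$ for anharmonic systems.
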